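\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Tx}[1]{\text{TX}_{#1}}
\newcommand{\Rx}[1]{\text{RX}_{#1}}
\newcommand{\dl}{d_{\mathrm{lin}}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\xn}{\mathbf{x}}
\newcommand{\yn}{\mathbf{y}}
\newcommand{\hn}{\mathbf{h}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\An}{\mathbf{A}}
\newcommand{\Bn}{\mathbf{B}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}

\begin{document}

\title{The Optimal Trade-Off Between DoF and Feedback Rounds for the
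$K$-user MIMO Interference Channel With Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schemes that use delayed channel state information at the transmitters (delayed CSIT) run in phases, and must wait for feedback between one phase and the next. This work determines how many degrees of freedom (DoF) the $K$-user MIMO interference channel offers when only $P$ phases are allowed. With $N$ antennas per receiver and any fixed number of antennas per transmitter, the optimal sum DoF of linear schemes are
\[
(1+o(1))\,\frac{NK}{P\,(K^{1/P}-1)}
\]
as $K\to\infty$, uniformly in $P$. Nonlinear codes can gain at most a factor $e+o(1)$. Both outer bounds remain valid when the transmitters cooperate. Hence two phases give $N\sqrt K/2$, three phases give $NK^{2/3}/3$, and on the order of $\ln K$ phases are necessary and sufficient for a constant fraction of the DoF of the broadcast channel. The best previous inner bound, for any number of phases, grows as $\sqrt K$. The DoF are also determined within a factor of six for every number of users, antennas and phases.
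\end{abstract}

\begin{IEEEkeywords}
Delayed CSIT, Interference Channel, MIMO, Degrees of freedom, Feedback rounds, Outer bounds
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{W}{ith} current channel knowledge, interference alignment gives $K/2$ degrees of freedom (DoF) in the $K$-user single-antenna (SISO) interference channel (IC) \cite{CJ}. When feedback is slower than fading, the transmitters learn each channel only after it has changed. Maddah-Ali and Tse (MAT) \cite{MAT} showed that such delayed CSIT is still valuable. In the broadcast channel (BC) with $K$ transmit antennas and $K$ single-antenna users, it yields exactly $K/(1+\frac12+\dots+\frac1K)$ DoF. Their scheme has $K$ phases, each retransmitting what was overheard in the previous one.

In the IC no transmitter can rebuild an overheard signal by itself. The two-user MIMO case was solved in \cite{VV}. For three SISO users, Maleki et al.\ \cite{MJS} obtained $9/8$ sum DoF with two phases, and Lashgari et al.\ \cite{LAS} proved that linear schemes cannot exceed $9/7$. For $K$ users, Abdoli et al.\ \cite{AGK} approached $1.27$ with $K$ phases, and conjectured that the sum DoF are bounded in $K$. Kang and Choi \cite{KC} obtained $2K/(K+2)$ by adapting ergodic alignment \cite{NGJV}. Hao and Clerckx \cite{HC} approached $64/15$ with $K$ phases and $K$ antennas per transmitter. The conjecture was disproved by Castanheira et al.\ \cite{CSG}, whose two-phase scheme attains $\lfloor\sqrt K\rfloor/2$; see also \cite{STL}. To our knowledge this is the best published growth rate, while the best outer bounds grow as $K/\ln K$.

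Torrellas, Agustin and Vidal \cite{TAV} argued that such schemes should be judged by their delay as well as by their DoF. They designed two- and three-phase schemes for the MIMO IC. They then compared these with the $K$-phase schemes, limiting either the number of symbols or the maximum symbol order, which governs the number of phases. In their comparison, many extra phases buy little. Since only particular schemes were compared, the underlying question remained open: \emph{what are the best DoF of any scheme with $P$ phases?} We know of no outer bound that depends on $P$ for $P\ge2$, even for the BC.

The number of phases is the part of the delay that bandwidth cannot remove. The slots of one phase can be sent in parallel on independently fading subcarriers, but $P$ phases always take $P-1$ round trips of the feedback link. This is the measure of delay used here. The number of slots within a phase is not restricted.

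\subsection{Contributions}

The answer is governed by the single quantity $P(K^{1/P}-1)$.
\begin{itemize}
\item A linear $P$-phase scheme, called the \emph{retrospective exchange} (RE) scheme, is proposed for all antenna settings. With two phases it recovers the DoF of \cite{CSG}. With three phases its sum DoF already grow as $K^{2/3}$.
\item An information-theoretic outer bound that depends on $P$ is proved. It shows that the RE scheme is within a constant factor of optimal for all parameters.
\item A second outer bound, for linear schemes, matches the RE scheme including the leading constant, uniformly in $P$. In particular, the value $\sqrt K/2$ of \cite{CSG} is asymptotically optimal among linear two-phase schemes.
\item Both outer bounds allow full transmitter cooperation. The same trade-off therefore holds for the BC of \cite{MAT}.
\end{itemize}

\subsection{Organization}

Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. The RE scheme is built in Section \ref{sec:RE}. Sections \ref{sec:outer} and \ref{sec:linear} prove the outer bounds for arbitrary codes and for linear schemes. These three sections can be read independently. Section \ref{sec:conclusion} concludes.

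\subsection{Notation}

Vectors and matrices are in boldface, and sets and subspaces are calligraphic. The sum of two subspaces is $\Uc+\Uc'$. We write $W_{i:j}$ for $(W_i,\dots,W_j)$, and $\eta_K=1+\frac12+\dots+\frac1K$. Almost surely is abbreviated a.s.

\section{System model}
\label{sec:model}

\subsection{Signal Model}

There are $K\ge2$ pairs. Transmitter $\Tx{i}$ has $M$ antennas and a message $W_i$ for receiver $\Rx{i}$, which has $N$ antennas. The messages are independent and uniform. In slot $t$,
\begin{equation}
\yn_j(t)=\sum_{i=1}^K \mathbf{H}_{j,i}(t)\,\mathbf{s}_i(t)+\mathbf{n}_j(t).
\end{equation}
All channel and noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and each transmitter has average power at most $\gamma$.

As in \cite{TAV}, the communication is divided into $P$ phases of predetermined lengths $\tau_1,\dots,\tau_P\ge0$, with total length $\tau$. During phase $p$, the input $\mathbf{s}_i(t)$ is a function of $W_i$ and of all channel matrices of phases $1,\dots,p-1$. Nothing else is assumed about the structure of a phase. Receivers know all channel matrices and decode at the end.

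\subsection{Degrees of freedom}

Let $C_\Sigma(\gamma,P)$ be the supremum of the sum rates achievable with vanishing error probability as $\tau\to\infty$ with $P$ fixed. The normalized DoF per user are
\[
d(P)=\limsup_{\gamma\to\infty}\frac{C_\Sigma(\gamma,P)}{KN\log\gamma},
\]
so that the sum DoF are $KN\,d(P)$.

In a \emph{linear scheme}, $\Tx{i}$ has a vector $\xn_i$ of $b_i$ symbols and sends $\mathbf{s}_i(t)=\mathbf{V}_i(t)\xn_i$. The precoders depend only on the channels of earlier phases. We require that, a.s., each $\Rx{j}$ can compute $\xn_j$ from its noiseless outputs. With $B=\sum_i b_i$, let $\dl(P)$ be the supremum of $B/(KN\tau)$ over all linear $P$-phase schemes.

As usual, $\dl(P)\le d(P)$. Indeed, scale all precoders of each slot by a common factor to meet the power constraint, run many copies of the scheme side by side within the same $P$ phases, and code across the copies. Then $\Rx{j}$ sees $\xn_j$ in Gaussian noise of covariance $\mathbf{Q}_j/\gamma$, where $\mathbf{Q}_j$ is a.s.\ finite and does not depend on $\gamma$. Fatou's lemma gives the pre-log $b_j$.

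\section{Main results}
\label{sec:main}

Throughout the paper,
\begin{equation}
g=K^{1/P},\qquad \Lambda=P\,(g-1),\qquad m=\min(M,N),\qquad \beta=N/m .
\end{equation}
Note that $\ln K\le\Lambda\le g\ln K$.

\begin{theorem}[Optimal trade-off]
\label{th:main}
Fix $M$ and $N$. As $K\to\infty$, uniformly over all $P\ge1$,
\[
\dl(P)=\frac{1+o(1)}{P\,(K^{1/P}-1)},\qquad \dl(P)\le d(P)\le(e+o(1))\,\dl(P).
\]
\end{theorem}

This follows from three bounds that hold for all $K$, $M$, $N$ and $P$.

\begin{theorem}[DoF Inner bound]
\label{th:inner}
$1/\dl(P)\le\Lambda+1+2\beta$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:RE}.
\end{IEEEproof}

\begin{theorem}[DoF Outer bound for arbitrary codes]
\label{th:outer}
For every positive integer $\lambda$,
\begin{equation}
1/d(P)\ge\lambda\,(\eta_K-P\ln\lambda).
\label{eq:outer}
\end{equation}
Consequently $1/d(P)\ge\max(\eta_K,\Lambda/e)$. This holds even if every transmitter knows all messages.
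\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:outer}.
\end{IEEEproof}

\begin{theorem}[DoF Outer bound for linear schemes]
\label{th:linear}
\begin{equation}
1/\dl(P)\ge\max\big(P\,(g-7),\ \Lambda-g\ln(6P\Lambda)\big).
\label{eq:linear}
\end{equation}
This holds even if every transmitter may precode the symbols of all users.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:linear}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Let $L=\ln K$. Since $\Lambda\ge L$, Theorem \ref{th:inner} gives $1/\dl(P)\le(1+o(1))\Lambda$. For the reverse inequality there are three cases. If $g\ge\sqrt L$, use $P(g-7)=\Lambda\,(1-\frac{6}{g-1})$. If $g<\sqrt L$ and $P\le L^2$, use the second term of \eqref{eq:linear}, where $g\ln(6P\Lambda)=O(\sqrt L\ln L)=o(\Lambda)$. If $P>L^2$, then $\Lambda\le e^{1/L}L$, while $1/\dl(P)\ge\eta_K>L$. Finally, $d(P)\le e/\Lambda$ by Theorem \ref{th:outer}.
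\end{IEEEproof}

\begin{corollary}
For all $K$, $M$, $N$ and $P$,
\[
\frac{1}{\Lambda+1+2\beta}\le d(P)\le\frac{e+3}{\Lambda+1+2\beta}.
\]
\end{corollary}
\begin{IEEEproof}
We have $\Lambda\le e/d(P)$, and the single-user bound gives $1\le\beta\le1/d(P)$.
\end{IEEEproof}

Two regimes are worth describing. For fixed $P$, the sum DoF are of order $K^{1-1/P}$, and the optimal linear sum DoF are $(1+o(1))NK^{1-1/P}/P$. Each additional feedback round thus changes the exponent. For $P\sim(\ln K)/y$ with $y>0$ fixed, the best linear schemes attain the fraction $y/(e^y-1)$ of the BC bound $NK/\eta_K$. For instance, $\log_2K$ phases give the fraction $\ln2\approx0.69$, and the fraction tends to one if $P/\ln K\to\infty$. If $P=o(\ln K)$, every code attains a vanishing fraction. Table \ref{tab:example} gives a numerical example.

\begin{table}[h]
\caption{Sum DoF of the SISO IC with $K=4096$. The inner bound of \cite{CSG} is $32$.}
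\label{tab:example}
\centering
\begin{tabular}{l c c c c c}
\toprule
Number of phases $P$ & 2 & 3 & 4 & 6 & 12\\
\midrule
RE scheme, from \eqref{eq:time} with $v_p=g^p$ (rounded down) & 32 & 87 & 136 & 204 & 292\\
Theorem \ref{th:linear}, where it improves on Theorem \ref{th:outer} (rounded up) & 36 & 152 & -- & -- & --\\
Theorem \ref{th:outer} (rounded up) & 66 & 192 & 304 & 433 & 461\\
\bottomrule
\end{tabular}
\end{table}

\section{RE scheme}
\label{sec:RE}

This section proves Theorem \ref{th:inner}. Noise is omitted, and each transmitter uses $m$ antennas. If $Km<N$, all transmitters can send $m$ symbols in every slot and each receiver decodes everything, so $1/\dl(P)\le\beta$. We therefore assume $Km\ge N$.

\subsection{Overview of the precoding strategy}

A \emph{unit} is a vector $\un\in\Cb^{Km}$ made of $K$ blocks of length $m$, where block $i$ is a linear function of $\xn_i$. A linear combination of units with scalar coefficients is again a unit, and the transmitters can form it without cooperating. To \emph{send} a unit in a slot, every transmitter sends its block. To \emph{multicast} units, their entries are transmitted $N$ at a time from distinct antennas, so that every receiver a.s.\ obtains all of them. This takes $Km/N$ slots per unit. Multicasting all symbols gives $1/\dl(1)\le K=\Lambda+1$, so we assume $P\ge2$.

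Suppose that each receiver wants its own entry of $\An\un$ and of $\Bn\un'$, for two $K\times Km$ matrices $\An$ and $\Bn$. Suppose also that both units are sent, and that the channels come out exchanged, so that the receivers observe $\Bn\un$ and $\An\un'$. It now suffices to deliver $\An(\un+\un')$ and $\Bn(\un+\un')$. Two units with one demand each have become one unit with two demands.

Each of the first $P-1$ phases applies this step so as to divide the number of units by about $g$. The last phase multicasts the units that remain. The counting resembles the generation of higher-order symbols in \cite{MAT}, with channel matrices in the role of users.

\subsection{Channel matching and exchange}

Exact coincidences of channels have probability zero. We create them by interpolation, using the almost invariant polynomial spaces of \cite{CJ}. Asymptotic alignment of this kind was applied to delayed CSIT in \cite{CSG}.

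Fix an integer $D\ge2$. A \emph{label} is a $K\times Km$ matrix with entries in $\{1,\dots,D\}$, and $\Lc$ is the set of labels. A label $\An$ is \emph{delivered} for $\un$ if, at the end of the communication, every $\Rx{j}$ can compute the $j$th entry of $\An\un$.

\begin{lemma}[Matching]
\label{lm:match}
Let $w$ be a positive multiple of $N$, $q=wK^2m$ and $n=D^q=|\Lc|^w$. Suppose that each of the units $\un(1),\dots,\un(n)$ is sent in $w/N$ slots of one phase. Then, a.s., after that phase the transmitters can form units $\tilde\un(\an)$, $\an\in\Lc^w$, and mark at most $nq/D$ of them, so that:
\begin{enumerate}
\item the $\tilde\un(\an)$ are obtained from the $\un(t)$ by an invertible $n\times n$ matrix of scalars;
\item if the marked units are later multicast, then all $w$ labels of the list $\an$ are delivered for $\tilde\un(\an)$, for every $\an$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
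Arrange the channel coefficients met by $\un(t)$ as $w$ matrices of size $K\times Km$, one for each slot and receive antenna index. This gives a point $\hn(t)\in\Cb^q$, and $\Lc^w$ is a grid in the same space. Let $\Pc$ be the space of polynomials on $\Cb^q$ of degree less than $D$ in each variable, and let $\{\ell_\an\}$ be its Lagrange basis for this grid. Define
\[
\tilde\un(\an)=\sum_{t=1}^n\ell_\an(\hn(t))\,\un(t).
\]
The determinant of $[\ell_\an(\hn(t))]$ is a polynomial in the channel coefficients. It equals $\pm1$ when the $\hn(t)$ enumerate the grid, so it is a.s.\ nonzero.

Fix a receiver $j$ and one of the $w$ positions. For $\hn\in\Cb^q$, let $\mathbf{r}(\hn)$ be row $j$ of the matrix in that position. Then $\Rx{j}$ has observed $\mathbf{r}(\hn(t))\un(t)$ for all $t$. Let $f\in\Pc$ have degree less than $D-1$ in each of the $Km$ variables of $\mathbf{r}$. All entries of $f\mathbf{r}$ lie in $\Pc$, so interpolation gives
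\[
\sum_{t}f(\hn(t))\,\mathbf{r}(\hn(t))\un(t)=\sum_{\an}f(\an)\,\mathbf{r}(\an)\tilde\un(\an).
\]
Hence $\Rx{j}$ has $n(1-1/D)^{Km}\ge n-nKm/D$ independent equations in the $n$ unknowns $\mathbf{r}(\an)\tilde\un(\an)$. Revealing at most $nKm/D$ suitably chosen unknowns determines the rest, and we mark the corresponding units. Doing so for all $wK$ choices of position and receiver marks at most $nq/D$ units.
\end{IEEEproof}

A \emph{$(v,w)$-pool} is a collection of units, each carrying a list of $v$ \emph{demanded} labels and a list of $w$ labels known to be delivered, such that all pairs of lists in $\Lc^v\times\Lc^w$ occur equally often. The pool is \emph{served} if all demanded labels are delivered.

\begin{lemma}[Exchange]
\label{lm:exchange}
Consider a $(v,w)$-pool of $c$ units in which the multiplicity of each pair of lists is divisible by $v+w$. Without any transmission, one can form a $(v+w,0)$-pool of $cv/(v+w)$ units such that serving the new pool serves the old one.
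\end{lemma}
\begin{IEEEproof}
Take a list $\an\in\Lc^{v+w}$. For each of its $v+w$ cyclic shifts, pick a unit that demands the first $v$ labels of the shifted list and has the other $w$ as its delivered list. These $v+w$ units form a group. One group for each $\an$ uses every pair of lists exactly $v+w$ times. The pool can therefore be partitioned into groups, with all $\an$ equally frequent.

Replace each group by $v$ linear combinations of its units, using a $v\times(v+w)$ Vandermonde matrix with distinct nodes. Let each combination demand the whole list $\an$. Fix a position of $\an$, with label $\An$. This position is in the demanded list of $v$ units of the group and in the delivered list of the other $w$. Once $\An$ is delivered for the $v$ combinations, each receiver subtracts its $w$ known values and solves an invertible $v\times v$ system for the rest.
\end{IEEEproof}

The scheme is specified by integers $m=v_0\le v_1\le\dots\le v_{P-1}$, all congruent to $m$ modulo $N$. It starts with $c$ units of fresh symbols, so each user has $b=mc$ symbols. We choose $c$ so that all divisibility conditions hold.

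\subsection{Interference sensing phase}

In phase 1, apply Lemma \ref{lm:match} to batches of fresh units with $w=N+v_1-m$. Each resulting unit $\tilde\un$ has a list $(\An_1,\dots,\An_w)$ of delivered labels, and all lists are equally frequent.

As in \cite{KC}, we pair a channel with one that differs from it only in the direct links. For $l\le m$, define the label $\hat\An_l$ by changing one entry in each row of $\An_l$. In row $j$, the entry that multiplies symbol $l$ of block $j$ is increased cyclically by one within $\{1,\dots,D\}$. The map $\An_l\mapsto\hat\An_l$ is a bijection of $\Lc$. The $j$th entry of $(\hat\An_l-\An_l)\tilde\un$ is a nonzero multiple of symbol $l$ of block $j$.

Let $\tilde\un$ demand $(\hat\An_1,\dots,\hat\An_m)$, and take $(\An_{N+1},\dots,\An_w)$ as its delivered list. This gives a $(v_0,v_1-v_0)$-pool. If it is served, $\Rx{j}$ obtains block $j$ of every $\tilde\un$, and hence $\xn_j$. Lemma \ref{lm:exchange} replaces it by a $(v_1,0)$-pool of $cm/v_1$ units.

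\subsection{Exchange phases and multicast phase}

Phase $p$, for $2\le p\le P-1$, starts from a $(v_{p-1},0)$-pool of $cm/v_{p-1}$ units. It is empty if $v_p=v_{p-1}$. Otherwise, split the pool into batches of units with the same demanded list, and apply Lemma \ref{lm:match} to each batch with $w=v_p-v_{p-1}$. The new units inherit the demanded list of their batch, so they form a $(v_{p-1},w)$-pool. Serving it serves the previous pool, because each batch was transformed by an invertible matrix of scalars. Lemma \ref{lm:exchange} then yields a $(v_p,0)$-pool of $cm/v_p$ units.

Phase $P$ multicasts the last pool and all marked units. This serves the last pool and, going backwards, all earlier pools. Every receiver thus decodes a.s. The units transmitted in each phase depend only on the channels of earlier phases, as required.

\subsection{System parameters optimization}

Phase $p<P$ takes $(cm/v_{p-1})(v_p-v_{p-1})/N$ slots, plus $c$ slots when $p=1$. The last pool takes $(cm/v_{P-1})Km/N$ slots. For fixed $v_1,\dots,v_{P-1}$, it is enough to reserve $O(c/D)$ slots for the marked units. Computing $N\tau/b$ and letting $D\to\infty$,
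\begin{equation}
\frac1{\dl(P)}\le\beta+\sum_{p=1}^{P-1}\frac{v_p-v_{p-1}}{v_{p-1}}+\frac{Km}{v_{P-1}} .
\label{eq:time}
\end{equation}
For SISO, $P=2$ and $v_1=\lfloor\sqrt K\rfloor$, this gives at least the $\lfloor\sqrt K\rfloor/2$ sum DoF of \cite{CSG}.

In general, let $v_p$ be the smallest integer congruent to $m$ modulo $N$ with $v_p\ge mg^p$. Then $u_p=v_p/m=g^p+\epsilon_p$, where $0\le\epsilon_p<\beta$ and $\epsilon_0=0$. The sum in \eqref{eq:time} is at most
\[
(P-1)(g-1)+\sum_{p=1}^{P-1}\frac{\epsilon_p-\epsilon_{p-1}}{u_{p-1}}\le(P-1)(g-1)+\beta ,
\]
by summation by parts, since the weights $1/u_{p-1}$ are nonincreasing and start at one. The last term of \eqref{eq:time} is at most $g$. The total is at most $\Lambda+1+2\beta$, which proves Theorem \ref{th:inner}.

\section{Outer bound for arbitrary codes}
\label{sec:outer}

This section proves Theorem \ref{th:outer}. Within a phase, the inputs do not depend on the channels of that phase. Thus one set of $a$ virtual receivers can stand in for \emph{every} group of $a$ actual receivers, and all groups must share the information that this one set collects. The case $\lambda=1$ is the bound of \cite{MAT}. The reuse of one signal along a chain of users is similar to the converse for coded caching in \cite{YMA}.

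\subsection{Progress in one phase}

Fix a code and list the users in some order. All information quantities below are averaged over the $K!$ orders. Let $R=\frac1K\sum_jH(W_j)$. Let $O_j^p$ consist of the outputs of $\Rx{j}$ and all channel matrices in phases $1,\dots,p$. Define
\[
\delta_j^p=H\big(W_j\mid W_{1:j-1},O^p_{1:j}\big).
\]
Then $0\le\delta_j^p\le R$ and $\delta_j^0=R$. By Fano's inequality, $\delta_j^P=o(\tau)$.

Let $S$ denote all inputs of phase $p$. Let $Z_1,Z_2,\dots$ be the channels and outputs of virtual $N$-antenna receivers that observe $S$ through fresh channels and noise. Given $S$, they are i.i.d.\ and independent of the messages and of the past. Put $I_p=I(S;Z_1)$. Each receive antenna has average power at most $1+K\gamma$ over the $\tau$ slots, so concavity of the logarithm gives
\begin{equation}
\textstyle\sum_{p=1}^P I_p\le N\tau\log(1+K\gamma).
\label{eq:power}
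\end{equation}

\begin{lemma}
\label{lm:path}
If the integers $1\le a_1\le\dots\le a_K$ satisfy $a_j\le j$, then
\[
\sum_{j=1}^K\frac{\delta_j^{p-1}-\delta^p_{a_j}}{a_j}\le I_p .
\]
\end{lemma}
\begin{IEEEproof}
Let $G_j=(W_{1:j},O^{p-1}_{1:j})$, with $G_0$ empty, and let $E_j(a)=I(S;Z_{1:a}\mid G_j)$. The increments $I(S;Z_a\mid Z_{1:a-1},G_j)$ are nonincreasing in $a$, because the $Z_a$ are conditionally i.i.d. Hence $E_j(a)/a$ is nonincreasing in $a$. The Markov chain $G_j-S-Z_{1:a}$ gives
\begin{align*}
E_{j-1}(a)-E_j(a)&=I\big(W_j,O_j^{p-1};Z_{1:a}\mid G_{j-1}\big)\\
&\ge\delta_j^{p-1}-H\big(W_j\mid W_{1:j-1},O^{p-1}_{1:j},Z_{1:a}\big).
\end{align*}
Let $a\le j$. In the last entropy, replace $Z_{1:a}$ by the phase-$p$ channels and outputs of the actual receivers $j-a+1,\dots,j$. This does not change the joint law. The remaining phase-$p$ channels are independent of all these variables, so they may be added to the conditioning. Now remove the messages and outputs of users $1,\dots,j-a$ from the conditioning. The entropy is then at most
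\[
H\big(W_j\mid W_{j-a+1:j-1},O^p_{j-a+1:j}\big),
\]
whose average over the orders is $\delta_a^p$. Setting $a_0=1$, we obtain
\[
\frac{\delta_j^{p-1}-\delta^p_{a_j}}{a_j}\le\frac{E_{j-1}(a_j)}{a_j}-\frac{E_j(a_j)}{a_j}\le\frac{E_{j-1}(a_{j-1})}{a_{j-1}}-\frac{E_j(a_j)}{a_j}.
\]
The sum over $j$ telescopes and is at most $E_0(1)=I_p$.
\end{IEEEproof}

\subsection{Accumulation over the phases}

Let $\Phi_p=\sum_j\delta_j^p/j$, so that $\Phi_0=R\eta_K$ and $\Phi_P=o(\tau)$. Choose $a_j=\lceil j/\lambda\rceil$. Each value is taken at most $\lambda$ times, so $\sum_j\delta^p_{a_j}/a_j\le\lambda\Phi_p$. Since $\lambda/j\ge1/\lceil j/\lambda\rceil$ for all $j$,
\[
\lambda\Phi_{p-1}-\sum_{j=1}^K\frac{\delta_j^{p-1}}{a_j}
\le R\sum_{j=1}^{\lambda K}\Big(\frac\lambda j-\frac1{\lceil j/\lambda\rceil}\Big)
=R\lambda(\eta_{\lambda K}-\eta_K)\le R\lambda\ln\lambda .
\]
Lemma \ref{lm:path} now gives $I_p\ge\lambda(\Phi_{p-1}-\Phi_p-R\ln\lambda)$. Summing over $p$ and using \eqref{eq:power},
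\[
\lambda R\,(\eta_K-P\ln\lambda)\le N\tau\log(1+K\gamma)+o(\tau).
\]
The sum rate is $KR/\tau$, so \eqref{eq:outer} follows.

It remains to choose $\lambda$. Let $y=\eta_K/P$, so that $e^y\ge g$. If $y\le1$, then $\lambda=1$ gives $Py\ge P(e^y-1)/(e-1)\ge\Lambda/e$. If $y>1$, let $\lambda$ be an integer nearest to $s=e^{y-1}>1$. Then
\[
\lambda(y-\ln\lambda)=\lambda\Big(1+\ln\frac s\lambda\Big)\ge\lambda\Big(2-\frac\lambda s\Big)=s-\frac{(s-\lambda)^2}{s}\ge s-\frac14\ge\frac{g-1}{e}.
\]
This proves Theorem \ref{th:outer}.

\section{Outer bound for linear schemes}
\label{sec:linear}

This section proves Theorem \ref{th:linear}, which removes the factor $e$. To the knowledge of the receivers we attach $B$ numbers, called prices. Informally, the $k$th price is the marginal number of multicast slots needed to decode the $k$th symbol. All prices start at one and must end at zero, and we bound how far one phase can lower them.

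\subsection{Prices}

Identify linear combinations of the $B$ symbols with row vectors in $\Xc=\Cb^B$. Let $\Wc_j$ be the subspace of combinations of $\xn_j$. A \emph{state} is a tuple $(\Sc_1,\dots,\Sc_K)$ of subspaces of $\Xc$. In the state after phase $p$, the subspace $\Sc_j$ is spanned by the noiseless outputs of $\Rx{j}$ so far. For a subspace $\Uc$, define
\[
\sigma(\Uc)=\sum_j\dim\big(\Wc_j\cap(\Sc_j+\Uc)\big),\qquad
\omega(\Uc)=\sum_j\big[\dim(\Sc_j+\Wc_j+\Uc)-\dim\Uc\big].
\]
Thus $\sigma(\Uc)$ counts the desired dimensions that are decodable if $\Uc$ is given to all receivers. The function $\omega$ is nonincreasing and submodular, that is, $\omega(\Uc+\Uc')+\omega(\Uc\cap\Uc')\le\omega(\Uc)+\omega(\Uc')$. Moreover,
$\omega(\Uc)+\sigma(\Uc)=B+\sum_j[\dim(\Sc_j+\Uc)-\dim\Uc]$
is nonincreasing. Hence
\begin{equation}
0\le\sigma(\Uc')-\sigma(\Uc)\le\omega(\Uc)-\omega(\Uc')\qquad\text{if }\Uc\subseteq\Uc'.
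\label{eq:sigma}
\end{equation}

The next lemma is the standard construction behind Harder--Narasimhan filtrations \cite{HN} and principal partitions \cite{Fuj}.

\begin{lemma}
\label{lm:chain}
Let $\omega$ be any nonincreasing submodular function on subspaces with finitely many values. For $\alpha\ge0$, minimize the cost $\dim\Uc+\alpha\,\omega(\Uc)$ over the subspaces containing a fixed $\Zc$.
\begin{enumerate}
\item[(a)] Sums and intersections of minimizers are minimizers. In particular, there are a largest and a smallest one.
\item[(b)] If $\alpha<\alpha'$, every minimizer at $\alpha$ is contained in every minimizer at $\alpha'$.
\item[(c)] The largest minimizer contains every minimizer of the unconstrained problem at the same $\alpha$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The cost is submodular, which gives (a). For (b), let $\Uc$ and $\Uc'$ be minimizers at $\alpha$ and $\alpha'$, and let $\Delta=\dim\Uc-\dim(\Uc\cap\Uc')=\dim(\Uc+\Uc')-\dim\Uc'$. Then
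\[
\Delta\le\alpha[\omega(\Uc\cap\Uc')-\omega(\Uc)]\le\alpha[\omega(\Uc')-\omega(\Uc+\Uc')]\le(\alpha/\alpha')\Delta ,
\]
so $\Delta=0$. For (c), let $\Uc$ be an unconstrained minimizer and $\Uc'$ a constrained one. The cost of $\Uc\cap\Uc'$ is at least that of $\Uc$, so the cost of $\Uc+\Uc'$ is at most that of $\Uc'$.
\end{IEEEproof}

Only finitely many affine functions of $\alpha$ occur as costs. The largest minimizer is therefore a nondecreasing, right-continuous step function of $\alpha$. At a jump, its left limit is also a minimizer.

For a given state, let $\Uc(\alpha)$ be the largest unconstrained minimizer. The \emph{prices} of the state are
\[
\alpha_k=\min\{\alpha\ge0:\ \sigma(\Uc(\alpha))\ge k\},\qquad k=1,\dots,B .
\]
The $\Wc_j$ span $\Xc$, so $\omega(\Uc)\ge B-\dim\Uc$. It follows that $\Uc(1)=\Xc$ and $\alpha_k\le1$. In the initial state $\omega(0)=B$, so the same inequality gives $\Uc(\alpha)=0$ for $\alpha<1$, and all prices equal one. If all receivers can decode, then $\sigma\equiv B$ and all prices equal zero.

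\subsection{Minimizers that do not depend on the channel}

Retrospective schemes choose their subspaces after seeing the channel. The following lemma shows that this freedom does not lower the minimum cost when $1/\alpha$ is an integer. It is a relative of Rado's theorem \cite{Rado}, in its form for generic vectors \cite{Lov}.

\begin{lemma}
\label{lm:generic}
Fix a positive integer $\mu$ and subspaces $\Ac_1,\dots,\Ac_K$. Let $y=(y_i)_{i\in I}$ be finitely many independent random vectors, where $y_i$ has a density on a fixed subspace $\Xc_i$ and is assigned to one user. Let $\Ac_j(y)$ be spanned by $\Ac_j$ and the vectors assigned to user $j$. Then some nonrandom subspace a.s.\ minimizes
\[
c_y(\Uc)=\mu\dim\Uc+\sum_j\big[\dim(\Ac_j(y)+\Uc)-\dim\Uc\big].
\]
\end{lemma}
\begin{IEEEproof}
Let $f(y)=\min_\Uc c_y(\Uc)$. For fixed $\dim\Uc$, the condition $c_y(\Uc)\le s$ is a closed algebraic condition on $(y,\Uc)$. Grassmannians are projective, so $\{y:f(y)\le s\}$ is an algebraic subset of $\prod_i\Xc_i$. It is therefore either null or the whole space, and $f(y)$ is a.s.\ constant. The same holds for $f(y_{-i})$, where $y_{-i}$ omits $y_i$. Costs are integers, so $f(y)-f(y_{-i})\in\{0,1\}$. We use induction on $|I|$, the case $I=\emptyset$ being trivial.

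\emph{Case 1: $f(y)=f(y_{-i})$ a.s.\ for some $i$.} Let $y_i$ be assigned to user $j$, and let $\Uc^*$ be the largest minimizer of $c_{y_{-i}}$. Since $c_{y_{-i}}\le c_y$, a minimizer $\Uc$ of $c_y$ also minimizes $c_{y_{-i}}$, with the same cost. Hence, a.s.,
\[
y_i\in\Ac_j(y_{-i})+\Uc\subseteq\Ac_j(y_{-i})+\Uc^* .
\]
The last space does not depend on $y_i$, so it a.s.\ contains all of $\Xc_i$. Consider the problem in which $y_i$ is deleted and $\Ac_j$ is replaced by $\Ac_j+\Xc_i$. Its cost is at least $c_y$ everywhere, and equals $f(y)$ at $\Uc^*$. So each of its minimizers minimizes $c_y$. By induction it has a nonrandom one.

\emph{Case 2: $f(y)=f(y_{-i})+1$ a.s.\ for every $i$.} Let $\Uc$ be the smallest minimizer of $c_y$. Take any $i$, assigned to user $j$, and a minimizer $\Uc_i$ of $c_{y_{-i}}$. Then $f(y)\le c_y(\Uc_i)\le c_{y_{-i}}(\Uc_i)+1=f(y)$. Thus $\Uc\subseteq\Uc_i$ and $y_i\notin\Ac_j(y_{-i})+\Uc_i$. As this holds for all $i$, the vectors of each user $j$ are linearly independent modulo $\Ac_j+\Uc$. Therefore $f(y)=c_\emptyset(\Uc)+|I|$, where $c_\emptyset$ is the cost without random vectors. Since $c_y\le c_\emptyset+|I|$ everywhere, any minimizer of $c_\emptyset$ minimizes $c_y$.
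\end{IEEEproof}

\subsection{Progress in one phase}

For $\chi\ge0$, define
\begin{equation}
r(\chi)=g\exp\Big(\frac{1+\chi}{g}-1\Big)\ \ge\ \max(1,g/e).
\label{eq:r}
\end{equation}

\begin{proposition}
\label{prop:phase}
Fix the channels before phase $p$, and let $n=N\tau_p$. Let $\alpha_k$ and $\alpha_k^+$ be the prices before and after that phase. For almost every realization of the phase-$p$ channels, there are $z_k,\chi_k\ge0$ such that
\[
\alpha_k-z_k\le\big(r(\chi_k)+\alpha_k\big)\,\alpha_k^+\quad\text{for all }k,\qquad
\sum_k z_k\le n,\qquad\sum_k\chi_k\le Kn .
\]
\end{proposition}

Here $z_k$ accounts for using the phase as a multicast, and $\chi_k$ for using it to create side information.

\begin{IEEEproof}
The precoders of the phase are fixed. In each slot, every receive antenna obtains an independent random vector with a density on the row space of the stacked precoders. Let $\Yc_j$ be the span of the $n$ vectors of $\Rx{j}$, so that the new state is $(\Sc_j+\Yc_j)_j$. Let $\Zc$ be the corresponding span for one independent virtual receiver.

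Write $\sigma,\omega$ for the functions of the old state and $\sigma^+,\omega^+$ for those of the new one. The difference
\[
\nu(\Uc)=\omega^+(\Uc)-\omega(\Uc)=\sum_j\dim\frac{\Sc_j+\Wc_j+\Yc_j+\Uc}{\Sc_j+\Wc_j+\Uc}
\]
is nonincreasing, with values in $[0,Kn]$. For $\xi\in[0,1]$, the function $\omega+\xi\nu=(1-\xi)\omega+\xi\omega^+$ is nonincreasing and submodular. Let $\Uc(\alpha,\xi)$ be the largest minimizer of $\dim\Uc+\alpha(\omega+\xi\nu)(\Uc)$ over $\Uc\supseteq\Zc$. Then $\Uc(0,\xi)=\Zc$ and $\Uc(1,\xi)=\Xc$. Using the \emph{old} function $\sigma$, define
\[
\pi_k(\xi)=\min\{\alpha\ge0:\ \sigma(\Uc(\alpha,\xi))\ge k\}.
\]
We compare $\alpha_k$, $\pi_k(0)$, $\pi_k(1)$ and $\alpha_k^+$ in turn.

\emph{Step 1: from $\alpha_k$ to $\pi_k(0)$.} Let $z_k=\alpha_k-\pi_k(0)$. By Lemma \ref{lm:chain}(c), $\Uc(\alpha)\subseteq\Uc(\alpha,0)$, so $z_k\ge0$. By \eqref{eq:sigma},
\[
\sum_kz_k=\int_0^1\big[\sigma(\Uc(\alpha,0))-\sigma(\Uc(\alpha))\big]d\alpha
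\le\int_0^1\omega(\Uc(\alpha))\,d\alpha-\int_0^1\omega(\Uc(\alpha,0))\,d\alpha .
\]
Each integrand on the right is the derivative in $\alpha$ of the corresponding minimum cost, except at finitely many points. The two integrals are thus $B$ and $B-\dim\Zc$. Hence $\sum_kz_k\le\dim\Zc\le n$.

If $k\le\sigma(\Zc)$, then $\pi_k(0)=0$ and the required inequality holds with $\chi_k=0$. From now on $k>\sigma(\Zc)$, so that $\pi_k(\xi)>0$ for all $\xi$.

\emph{Step 2: from $\pi_k(0)$ to $\pi_k(1)$.} We first show that $\pi_k$ is continuous. The triple $(\dim\Uc,\omega(\Uc),\nu(\Uc))$ takes finitely many values. So, for fixed $(\alpha,\xi)$ and $\xi'$ close to $\xi$, the space $\Uc(\alpha,\xi')$ is a minimizer at $(\alpha,\xi)$. If $\alpha<\pi_k(\xi)$, this space lies in $\Uc(\alpha,\xi)$, and hence $\pi_k(\xi')>\alpha$. If $\alpha>\pi_k(\xi)$, it contains $\Uc(\pi_k(\xi),\xi)$ by Lemma \ref{lm:chain}(b), and hence $\pi_k(\xi')\le\alpha$. This proves continuity.

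For fixed $\xi$, the point $\pi_k(\xi)$ is a jump of $\Uc(\cdot,\xi)$. Across this jump, let the dimension increase by $\Delta>0$, and let $\omega$ and $\nu$ decrease by $\Delta_\omega$ and $\Delta_\nu$. The spaces on both sides are minimizers, so
\begin{equation}
\frac1{\pi_k(\xi)}=\frac{\Delta_\omega+\xi\Delta_\nu}{\Delta}.
\label{eq:wall}
\end{equation}
The number of indices $k$ that share this jump is the increase of $\sigma$ across it. By \eqref{eq:sigma}, this number is at most $\Delta_\omega$, and in particular $\Delta_\omega\ge1$. Put $\chi_k(\xi)=\Delta_\nu/\Delta_\omega$. Summing over the jumps,
\begin{equation}
\sum_k\chi_k(\xi)\le\nu(\Zc)\le Kn .
\label{eq:budget}
\end{equation}

The function $1/\pi_k$ is continuous, and by \eqref{eq:wall} its graph lies on finitely many lines. Away from the finitely many points where two of these lines cross, it locally follows the line in \eqref{eq:wall}. Therefore
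\[
\ln\frac{\pi_k(0)}{\pi_k(1)}=\int_0^1\frac{\chi_k(\xi)}{1+\xi\chi_k(\xi)}\,d\xi
\le\int_0^1\Big[\frac{g-1}{1+\xi(g-1)}+\frac{\chi_k(\xi)-(g-1)}{(1+\xi(g-1))^2}\Big]d\xi ,
\]
where the concave function $\chi/(1+\xi\chi)$ has been bounded by its tangent at $\chi=g-1$. The function $g/(1+\xi(g-1))^2$ is a probability density on $[0,1]$. Let $\chi_k$ be the mean of $\chi_k(\xi)$ under it. Then $\sum_k\chi_k\le Kn$ by \eqref{eq:budget}, and the last integral equals $\ln g+(\chi_k-g+1)/g$. That is,
\begin{equation}
\pi_k(0)\le r(\chi_k)\,\pi_k(1).
\label{eq:step2}
\end{equation}

\emph{Step 3: from $\pi_k(1)$ to $\alpha_k^+$.} For each positive integer $\mu$, apply Lemma \ref{lm:generic} with $\Ac_j=\Sc_j+\Wc_j$. It gives a nonrandom $\Uc_\mu$ that a.s.\ minimizes $\dim\Uc+\omega^+(\Uc)/\mu$. Because $\Uc_\mu$ is nonrandom, the number
\[
\dim\big(\Wc_j\cap(\Sc_j+\Yc_j+\Uc_\mu)\big)=b_j+\dim(\Sc_j+\Yc_j+\Uc_\mu)-\dim(\Sc_j+\Wc_j+\Yc_j+\Uc_\mu)
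\]
is determined by ranks of matrices with entries polynomial in the channel. It is thus a.s.\ constant. It takes the same value when $\Yc_j$ is replaced by $\Zc$, which has the same law. Hence $\sigma^+(\Uc_\mu)=\sigma(\Uc_\mu+\Zc)$ a.s. For almost every actual channel, we may fix $\Zc$ so that these statements hold for all $\mu$. Steps 1 and 2 are valid for that choice.

Suppose that $\alpha_k^+<1/\mu$. By parts (b) and (c) of Lemma \ref{lm:chain},
\[
k\le\sigma^+(\Uc_\mu)=\sigma(\Uc_\mu+\Zc)\le\sigma\big(\Uc(1/\mu,1)\big),
\]
so $\pi_k(1)\le1/\mu$. This conclusion is false for $\mu=\lfloor1/\pi_k(1)\rfloor+1$. For that $\mu$ we must then have $\alpha_k^+\ge1/\mu$, which gives
\[
1\le\Big(\frac1{\pi_k(1)}+1\Big)\alpha_k^+ .
\]
Multiply by $\pi_k(0)=\alpha_k-z_k$, and use \eqref{eq:step2} and $\pi_k(0)\le\alpha_k$.
\end{IEEEproof}

\subsection{Accumulation over the phases}

Take a linear scheme with $B>0$, and let $T_p=KN\tau_p/B$ and $T=\sum_pT_p$. We must show that $T$ is at least the right side of \eqref{eq:linear}.

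Choose the channels one phase at a time, so that Proposition \ref{prop:phase} holds and the conditional probability of decoding remains one. This is possible by Fubini's theorem. For an index $k$, let $J_p$ be $K$ times the $k$th price after phase $p$. Let $\zeta_p=Kz_k$ and $\theta_p=\chi_k$ be the values given by the proposition in phase $p$, and let $r_p=r(\theta_p)$. Then $J_0=K$, $J_P=0$, $0\le J_p\le K$, and
\begin{equation}
J_{p-1}-\zeta_p\le\big(r_p+J_{p-1}/K\big)\,J_p .
\label{eq:rec}
\end{equation}
The averages of $\zeta_p$ and of $\theta_p$ over $k$ are both at most $T_p$.

\subsubsection{First bound}
Assume $g>7$, since otherwise there is nothing to prove. By \eqref{eq:rec}, $J_{p-1}\le\zeta_p+(1+r_p)J_p$. Iterating, and using $r_p\ge g/e$,
\[
g^P=K\le\sum_{p=1}^P\zeta_p\prod_{s<p}(1+r_s)\le\zeta\prod_{p<P}(1+r_p),
\qquad\text{where }\zeta=\zeta_P+\frac eg\sum_{p<P}\zeta_p .
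\]
Take logarithms and apply $\ln(1+r_p)\le\ln r_p+e/g$ and $\ln\zeta\le\ln g+\zeta/g-1$. With \eqref{eq:r}, this gives
\[
Pg\le(P-1)(1+e)+\sum_{p<P}\theta_p+\zeta .
\]
Averaging over $k$ yields $P(g-1-e)\le(1+e/g)\,T$. Hence
\[
T\ge P(g-1-e)(1-e/g)\ge P(g-1-2e)>P(g-7).
\]

\subsubsection{Second bound}
Let $Z=\sum_p\zeta_p$. It is positive, since otherwise \eqref{eq:rec} would force $J_0=0$. Let $q$ be the first index with $J_q<2Z$. Since $J_{P-1}\le\zeta_P$, we have $q\le P-1$. For $1\le p\le q$,
\[
J_{p-1}-\zeta_p\ge J_{p-1}\Big(1-\frac{\zeta_p}{2Z}\Big)\ge J_{p-1}\,e^{-\zeta_p/Z},
\]
so \eqref{eq:rec} gives $K/J_p\le e^{\zeta_p/Z}\,(r_pK/J_{p-1}+1)$. Since $K/J_0=1$ and all $r_p\ge1$,
\[
\frac K{2Z}<\frac K{J_q}\le e\,(q+1)\prod_{p\le q}r_p\le eP\prod_{p=1}^Pr_p
=ePK\exp\Big(\frac{\sum_p\theta_p-\Lambda}{g}\Big).
\]
Thus $\sum_p\theta_p\ge\Lambda-g\ln(2ePZ)$. Averaging over $k$ and using Jensen's inequality gives $T\ge\Lambda-g\ln(2ePT)$. If $T\le\Lambda$, this implies $T\ge\Lambda-g\ln(6P\Lambda)$. If $T>\Lambda$, the same inequality holds because $6P\Lambda>1$.

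Nothing in this section restricts the symbols available to each transmitter. This proves Theorem \ref{th:linear}.

\section{Conclusion}
\label{sec:conclusion}

With delayed CSIT and $P$ phases, the optimal linear sum DoF of the $K$-user MIMO IC are asymptotically $NK/(P(K^{1/P}-1))$. No code exceeds this value by more than a factor $e$. In large networks the first few feedback rounds each improve the growth exponent, and transmitter cooperation does not change the leading term for linear schemes.

Three questions are left open. First, we do not know whether nonlinear codes can realize any part of the factor $e$. Second, the leading constant is asymptotic in $K$. For a small number of users the bounds do not meet, and earlier schemes can outperform the RE scheme. Third, the RE scheme has a finite length that does not depend on the SNR, but this length is extremely large, as is typical of asymptotic alignment. The optimal DoF under a limit on the number of slots, the other aspect of delay raised in \cite{TAV}, remain unknown. Theorems \ref{th:outer} and \ref{th:linear} hold under any such limit.

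\begin{thebibliography}{99}

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{VV} C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom region and interference alignment for the MIMO interference channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{MJS} H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, 2012.

\bibitem{LAS} S.~Lashgari, A.~S. Avestimehr, and C.~Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

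\bibitem{AGK} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

\bibitem{KC} M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.

\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{HC} C.~Hao and B.~Clerckx, ``Achievable sum DoF of the $K$-user MIMO interference channel with delayed CSIT,'' arXiv:1605.01641, 2016.

\bibitem{CSG} D.~Castanheira, A.~Silva, and A.~Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, 2017.

\bibitem{STL} M.~Seif, R.~Tandon, and M.~Li, ``Secure retrospective interference alignment,'' arXiv:1801.03494, 2018.

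\bibitem{TAV} M.~Torrellas, A.~Agustin, and J.~Vidal, ``DoF-delay trade-off for the $K$-user MIMO interference channel with delayed CSIT,'' arXiv:1504.05498, 2015.

\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.

\bibitem{HN} G.~Harder and M.~S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol.~212, 1975.

\bibitem{Fuj} S.~Fujishige, \emph{Submodular Functions and Optimization}, 2nd~ed. Elsevier, 2005.

\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.

\bibitem{Lov} L.~Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys}. Academic Press, 1977.

\end{thebibliography}

\end{document}
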